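\documentclass[UKenglish]{lipics-v2021}
\usepackage{amsmath,amsfonts,amsthm}
\nolinenumbers
\hideLIPIcs

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Test}{\textsc{Test}}

\title{Dynamic Hausdorff distance in sublinear time for every fixed dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dynamic Hausdorff distance in sublinear time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Hausdorff distance, discrete 1-centre, dynamic data structures}

\begin{document}
\maketitle

\begin{abstract}
We maintain the exact Hausdorff distance between two point sets in $\R^d$ under insertions and deletions in both sets. For every fixed $d \geq 2$ and $\eps>0$, our data structure is deterministic and has $O(n^{1-1/(2d)+\eps})$ amortised update time, where $n$ is the total size of the sets. The same bound holds for the discrete 1-centre. This answers a question of Chan (DCG'20), who asked whether these problems admit sublinear update time for $d\geq 3$.

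Our data structure resembles branch persistence, a recent way to store many near-identical data structures as one shared version plus small differences. In the plane, we lower the update time for both problems to $O(n^{1/2+\eps})$ with near-linear space, where the best previous bound was $O(n^{5/6+\eps})$. Finally, we prove that the exponent $1/2$ is optimal for the planar Hausdorff distance, unless the OMv conjecture fails.
\end{abstract}

\section{Introduction}

Given finite sets $P,Q\subset\R^d$, the \emph{directed Hausdorff distance} from $Q$ to $P$ is $\max_{q\in Q}\min_{p\in P}\|p-q\|$. The \emph{Hausdorff distance} is the larger of the two directed distances, and it is a standard tool for comparing shapes and images~\cite{HKR93}. Exchanging minimum and maximum gives the \emph{discrete 1-centre} of $P$, which is a point $q\in P$ that minimises $\max_{p\in P}\|p-q\|$. We study both problems in the fully dynamic setting. The obstacle is that one update can change the nearest (or farthest) neighbour of $\Omega(n)$ points, so we cannot afford to store these neighbours explicitly.

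\subparagraph{Dynamic proximity problems.}
Agarwal and Matou\v{s}ek~\cite{AM95} support nearest and farthest neighbour queries with sublinear query and update time in every fixed dimension. In the plane, Chan~\cite{Chan10} achieved polylogarithmic bounds, which were improved by Kaplan, Mulzer, Roditty, Seiferth, and Sharir~\cite{KMRSS20} and again by Chan~\cite{Chan20}. Eppstein~\cite{Epp95} showed how to turn any such structure into one for the bichromatic closest pair or the diameter. His reduction relies on these being min--min and max--max problems, in which the two sets play symmetric roles. It does not apply to a max--min problem.

\subparagraph{The Hausdorff distance and the discrete 1-centre.}
Chan~\cite{Chan03} gave the first sublinear bounds for both problems in the \emph{semi-online} model of Dobkin and Suri~\cite{DS91}, where each insertion announces when the point will be deleted. His update time in $\R^d$ has exponent $1-1/((d+1)(\lceil d/2\rceil+1))$. Later, he obtained a fully dynamic structure in the plane with update time $O(n^{5/6+\eps})$, and lowered the planar semi-online bound to $O(n^{3/4+\eps})$~\cite{Chan20}. The fully dynamic structure is based on shallow cuttings, which become too large in higher dimensions. He therefore posed it as an open problem whether the two problems can be solved with sublinear update time for $d\geq 3$~\cite[Section~3]{Chan20}. We are not aware of any later progress on this question, or on the planar bound.

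\subparagraph{Conditional lower bounds.}
Dallant and Iacono~\cite{DI22} and Jin and Xu~\cite{JX22} proved polynomial conditional lower bounds for several dynamic geometric problems, such as Klee's measure problem and counting maximal points. Many of these rest on the online matrix--vector multiplication (OMv) conjecture~\cite{HKNS15} or on its generalisation to tensors. We know of no such bound for the Euclidean Hausdorff distance.

\subparagraph{Branch persistence.}
De Berg, van der Hoog, Rotenberg, M\"uller Vistisen, and Wong~\cite{BHRVW26} recently maintained a spanner of a disk intersection graph. Their algorithm needs many copies of one data structure, on sets that are almost equal. Building on fat-node persistence~\cite{DSST89}, they keep a single \emph{root} version and represent each copy as a \emph{branch} that records only its difference from the root. They then bound the sum of all differences. Each difference consists of witnesses of intersections, which are replaced locally after a deletion as in~\cite{KMRSS20}. Our data structure has a similar layout, but saves time instead of space.

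\subparagraph{Our contributions.}
We answer Chan's question affirmatively. In every fixed dimension, we maintain the Hausdorff distance and the discrete 1-centre in $O(n^{1-1/(2d)+\eps})$ amortised time per update. This is also faster than the semi-online bound. In the plane we obtain $O(n^{1/2+\eps})$ update time, and for the Hausdorff distance we match this exponent with a lower bound under the OMv conjecture.

For $d\geq 3$ our bounds are not tight, and our structure uses polynomially more than linear space. We do show that the optimal exponent for the Hausdorff distance is $1-\Theta(1/d)$ under the hypothesis of Jin and Xu. We prove no lower bound for the discrete 1-centre. Table~\ref{tab:results} compares our bounds with earlier ones.

\subparagraph{Organisation.}
Section~\ref{sec:prelims} fixes notation and states the two geometric results that we rely on. Section~\ref{sec:overview} outlines the approach and states our theorems. Section~\ref{sec:fixed} gives the data structure in $\R^d$ under the assumption that $Q$ receives no insertions. Appendix~\ref{app:plane} speeds it up in the plane, Appendix~\ref{app:clients} lifts the assumption on $Q$, and Appendix~\ref{app:lower} proves the lower bounds.

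\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
\multicolumn{4}{c}{\textbf{Hausdorff distance and discrete 1-centre, upper bounds}}\\[1mm]
Dimension & Setting & Amortised update time & Reference\\ \hline\hline
$d=2$ & semi-online & $O(n^{3/4+\eps})$ & \cite{Chan03,Chan20}\\
$d=2$ & fully dynamic & $O(n^{5/6+\eps})$ & \cite{Chan20}\\
$d=2$ & fully dynamic & $O(n^{1/2+\eps})$ & Thm.~\ref{thm:plane}\\
$d\geq3$ & semi-online & $O(n^{1-1/((d+1)(\lceil d/2\rceil+1))+\eps})$ & \cite{Chan03}\\
$d\geq3$ & fully dynamic & $O(n^{1-1/(2d)+\eps})$ & Thm.~\ref{thm:main}\\[3mm]
\multicolumn{4}{c}{\textbf{Hausdorff distance, conditional lower bounds}}\\[1mm]
Dimension & Hypothesis & Excluded time per operation & Reference\\ \hline\hline
$d\geq2$ & OMv & $O(n^{1/2-\eps})$ & Thm.~\ref{thm:lower}\\
$d\geq2k$ & OuMv$_k$ & $O(n^{1-1/k-\eps})$ & Thm.~\ref{thm:lower}\\[2mm]
\end{tabular}
\caption{Earlier and new bounds. Here $\eps>0$ is an arbitrarily small constant.}
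\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelims}

The input is a set $P$ of \emph{sites} and a set $Q$ of \emph{clients} in $\R^d$, for a constant $d\geq2$. We write $n=|P|+|Q|$. A point that is deleted and inserted again counts as a new element. We fix a sign $\sigma\in\{+1,-1\}$ and define
\[
f(p,q)=\sigma\|p-q\|^2, \qquad f(S,q)=\min_{p\in S}f(p,q), \qquad \Phi(P,Q)=\max_{q\in Q}f(P,q).
\]
The minimum of the empty set is $+\infty$ and its maximum is $-\infty$. A site $p\in S$ is a \emph{lowest} site of $S$ at $q$ if $f(p,q)=f(S,q)$.

\subparagraph{Problem statement.}
We wish to maintain $\Phi(P,Q)$ and a client that attains it, starting from empty sets. For $\sigma=+1$, this value is the square of the directed Hausdorff distance, so two instances give the Hausdorff distance. For $\sigma=-1$ and $Q=P$, the client is a discrete 1-centre. We work on a real RAM that can compute roots of constant-degree polynomials, as is usual in semialgebraic range searching. Our lemmas use a known upper bound $N\geq2$ on the number of sites and clients that are ever present. Appendix~\ref{app:clients} ensures that $N=\Theta(n)$. The notation $\tilde O$ hides polylogarithmic factors.

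\subparagraph{Partition trees.}
Let $\G$ be the family of functions $x\mapsto a_0\|x\|^2+\langle a,x\rangle+a_1$ on $\R^d$. It contains $f(p,\cdot)$ for every site $p$, and it is closed under linear combinations. A set \emph{crosses} a cell if it intersects the cell but does not contain it. The next lemma is the partition theorem of Agarwal and Matou\v{s}ek, applied to a family with a linearisation of dimension $d+1$.

\begin{lemma}[\cite{AM94}]\label{lem:partition}
Let $\delta>0$ and let $c$ be a sufficiently large constant. In $O(m)$ time, we can split any set of $m\geq c$ points in $\R^d$ into at most $c$ parts of size at most $4m/c$. Each part lies in a semialgebraic cell of constant complexity, and for every $g\in\G$ the set $\{x \mid g(x)\leq0\}$ crosses at most $c^{1-1/d+\delta}$ of these cells.
\end{lemma}

We need a partition tree of constant height. For a node $v$ of such a tree, $Q_v$ denotes the set of clients below $v$ at construction time. This set is never empty.

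\begin{lemma}\label{lem:tree}
Fix $\delta\in(0,1/d)$ and let $h=\lceil1/\delta\rceil$. There are parameters $b$ and $\kappa=b^{1-1/d+\delta}$ with $b^h=O(N^{1+\delta})$ such that, for any $Q$ with $1\leq|Q|\leq N$, we can build a tree with the following properties in $O(|Q|\log N)$ time.
\begin{enumerate}
\item Every node has at most $b$ children. Every leaf has depth $h$ and holds one client.
\item For $g\in\G$ and a non-root node $w$, we can compute in $O(\log N)$ time values $\lo(g,w)$ and $\hi(g,w)$ such that $\lo(g,w)\leq g(q)\leq\hi(g,w)$ for all $q\in Q_w$. The two values are equal if $w$ is a leaf, and $\lo(-g,w)=-\hi(g,w)$.
\item For every $g\in\G$ and $r\in\R$, every node has at most $\kappa$ children $w$ with $\lo(g,w)\leq r<\hi(g,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $c$ so large that $\log c/\log(c/4)\leq1+\delta$, and apply Lemma~\ref{lem:partition} recursively. We split a set of fewer than $c$ points into singletons, and the cell of a singleton is the point itself. The resulting tree has depth at most $L=\lceil\log N/\log(c/4)\rceil+1$. Let $\ell=\lceil L/h\rceil$. We extend each leaf by a path of singletons to depth $\ell h$, and then keep only the nodes whose depth is a multiple of $\ell$. With $b=c^\ell$ we have $b^h\leq c^{L+h}=O(N^{1+\delta})$, and Property~1 holds.

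Every non-root node $w$ corresponds to a path of $\ell$ original nodes, whose cells all contain $Q_w$. We let $\lo(g,w)$ be the largest infimum, and $\hi(g,w)$ the smallest supremum, of $g$ over these $\ell$ cells. This gives Property~2.

For Property~3, call an original node \emph{cut} if $\inf g\leq r<\sup g$ on its cell. Choose $r'>r$ below the suprema of all cut nodes. Then $\{x\mid g(x)\leq r'\}$ crosses the cell of every cut node, so each original node has at most $c^{1-1/d+\delta}$ cut children. If $\lo(g,w)\leq r<\hi(g,w)$, then all $\ell$ nodes on the path of $w$ are cut. At most $c^{(1-1/d+\delta)\ell}=\kappa$ such paths start below a given node.
\end{proof}

Note that $b=O(N^{2\delta})$ and $\kappa\leq b$. We call $g\in\G$ \emph{undecided} at $w$ if $\lo(g,w)\leq0<\hi(g,w)$ or $\lo(g,w)<0\leq\hi(g,w)$. Otherwise, the two values are both positive, both negative, or both zero. Applying Property~3 to $g$ and $-g$ gives:

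\begin{observation}\label{obs:undecided}
A function $g\in\G$ is undecided at no more than $2\kappa$ children of any node, and at no leaf. If $g$ is not undecided at $w$, then it has the same sign on all of $Q_w$.
\end{observation}

\subparagraph{Dynamic lower envelopes.}
In the plane, we also use Chan's structure for the lower envelope of planes. It applies because $f(p,x)-\sigma\|x\|^2$ is affine in $x$. The structure answers a query by searching $O(\log N)$ static sets and discarding the answers that have been deleted. The next lemma restates the guarantee of this procedure.

\begin{lemma}[{\cite[Section 4]{Chan20}}]\label{lem:layers}
Let $d=2$ and let $P$ be fully dynamic. Using $O(\log^4N)$ amortised update time and $\tilde O(N)$ space, we can deterministically maintain $O(\log N)$ sets of sites, called \emph{layers}, with the following properties.
\begin{enumerate}
\item A layer does not change between its creation and its removal, so it may contain deleted sites. The layers created during $u$ updates have total size $O(u\log^4N)$.
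\item Suppose that $P\neq\emptyset$ and that $x$ lies on no bisector of two distinct points inserted so far. Then there is a layer whose lowest site at $x$ is still in $P$ and is the lowest site of $P$ at $x$.
\end{enumerate}
\end{lemma}

\section{Overview of techniques}\label{sec:overview}

In the main body, we assume that the clients are \emph{fixed}: they are given in advance and can only be deleted. We store them in the tree of Lemma~\ref{lem:tree}. The naive recursion gives each of the $b$ children of a node its own copy of $P$. An update then reaches every leaf. To be sublinear, an update at a node may reach only $b^{1-\Omega(1)}$ of its children on average.

We replace the copies by a root version and branches, a layout similar to that of~\cite{BHRVW26}. A node $v$ keeps a small set $W_v$ that is shared by all its children, and each child $w$ stores only a difference $P_w$. The branch of $w$ is $W_v\cup P_w$, and it must contain a lowest site for every client in $Q_w$. Since we apply this recursively, each client sees the union of the sets $W_v$ along its path. We call the result a \emph{branch tree}.

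Two problems arise. First, the structure of~\cite{BHRVW26} replays an update of the root version on every branch, which is the cost that we must avoid. We never pass changes to $W_v$ on to the children. Instead, we recover the answer at $v$ by a search that enters only the children crossed by one of a few spheres (Lemma~\ref{lem:refresh}).

Second, we must keep $W_v$ small while changing the differences rarely. We collect the sites in small batches that only lose sites. At a typical child, almost all sites of a batch are ordered in the same way for all clients, so a single \emph{witness} represents them. A site that is the witness of few children goes into their differences. A site that is the witness of many children moves towards the root version. This split into light and heavy sites resembles the one in~\cite{Chan20}, but it needs no shallow cutting. As a batch only loses sites, a witness keeps its role until it is deleted, and so a batch has few heavy sites at any time (Lemma~\ref{lem:filter}). This gives the following result.

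\begin{lemma}\label{lem:fixed}
Let $Q\subset\R^d$ be a fixed set of clients and let $P$ be an initially empty, fully dynamic set of sites. For any fixed $\eps>0$, after $O(|Q|\log N)$ preprocessing time, we can maintain $\Phi(P,Q)$ and a client attaining it in $O(N^{1-1/(2d)+\eps})$ amortised time per update.
\end{lemma}

\subparagraph{Removing the assumption of fixed clients.}
The logarithmic method~\cite{BS80} splits $Q$ into $O(\log N)$ fixed groups. However, a new group may be tiny, and then we cannot afford to insert all of $P$ into its tree. In Appendix~\ref{app:clients}, a group receives a site only when that site refutes its current answer. The number of such sites is at most the size of the group plus the number of updates during its lifetime. We obtain:

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be fully dynamic point sets in $\R^d$ of total size $n$, for a constant $d\geq2$. For any fixed $\eps>0$, we can deterministically maintain their Hausdorff distance and a discrete 1-centre of $P$ using $O(n^{1-1/(2d)+\eps})$ amortised update time and $O(n^{2-1/(2d)+\eps})$ space.
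\end{theorem}

\subparagraph{The plane.}
Planar Voronoi diagrams have linear size. In Appendix~\ref{app:plane}, we use this to fill the branch tree directly from the layers of Lemma~\ref{lem:layers}, with at most one site per layer in each node.

\begin{theorem}\label{thm:plane}
Let $P$ and $Q$ be fully dynamic point sets in the plane of total size $n$. For any fixed $\eps>0$, we can deterministically maintain their Hausdorff distance and a discrete 1-centre of $P$ using $O(n^{1/2+\eps})$ amortised update time and $\tilde O(n)$ space.
\end{theorem}

\subparagraph{Lower bounds.}
In Appendix~\ref{app:lower}, we encode a Boolean matrix by clients on a thin piece of an annulus. Sites outside the annulus switch the columns on and off. One further site, together with the value of the distance itself, isolates a row. The appendix also states the two hypotheses.

\begin{theorem}\label{thm:lower}
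Let $\eps>0$, and consider data structures for the Hausdorff distance between fully dynamic sets of $n$ points with $O(\log n)$-bit integer coordinates.
\begin{enumerate}
\item Under the OMv conjecture, no such structure in the plane has $O(n^{1/2-\eps})$ amortised update and query time.
\item Under the OuMv$_k$ hypothesis, no such structure in $\R^{2k}$ has $O(n^{1-1/k-\eps})$ amortised update and query time.
\end{enumerate}
\end{theorem}

\section{Sublinear update time for a fixed set of clients}\label{sec:fixed}

We fix a small constant $\delta>0$ and build the tree of Lemma~\ref{lem:tree} on $Q$. Its height $h$ is a constant. The shape of the tree never changes, and deleting a client only marks its leaf. We call an unmarked client \emph{alive}. For a site $p$, we write $\lo(p,w)$ and $\hi(p,w)$ for the bounds on $f(p,\cdot)$ at $w$.

\begin{definition}\label{def:branch}
A \emph{branch tree} of \emph{width} $\beta\geq1$ assigns to every node $v$ a set $W_v$ of at most $\beta$ sites. For $q\in Q_v$, let $D_v(q)$ be the minimum of $f(W_w,q)$ over all nodes $w$ on the path from $v$ to the leaf of $q$, including both ends. Every node $v$ stores
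\[
\val(v)=\max\{D_v(q)\mid q\in Q_v \text{ is alive}\}
\]
and, if there is one, an alive client that attains this value. The branch tree \emph{represents} $P$ if $D_{\mathrm{root}}(q)=f(P,q)$ for every client $q$.
\end{definition}

If the tree represents $P$, then its root stores the answer to our problem. Initially all sets $W_v$ are empty and all values are $+\infty$. A change to $W_w$, or a mark on $w$, affects only the values of $w$ and its ancestors. To \emph{refresh} a node is to recompute its value and its client.

\begin{lemma}\label{lem:refresh}
Let $v$ be a node of height $t$ in a branch tree of width $\beta\leq N^{O(1)}$. If all proper descendants of $v$ are up to date, then we can refresh $v$ in $O(b\beta(\beta\kappa)^t\log^2N)$ time.
\end{lemma}
\begin{proof}
If $v$ is a leaf, we scan $W_v$. If all children of $v$ have value $-\infty$, then so does $v$. We assume from now on that neither case applies, so $\val(v)>-\infty$.

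\subparagraph{Testing a threshold.}
Let $w$ be a proper descendant of $v$, let $X$ be a set of sites, and let $r\in\R$. The procedure $\Test(w,X,r)$ returns an alive client $q\in Q_w$ with $D_w(q)>r$ and $f(X,q)>r$, or reports that none exists:
\begin{enumerate}
\item If some $p\in X$ has $\hi(p,w)\leq r$, we report that none exists.
\item We remove from $X$ every site $p$ with $\lo(p,w)>r$.
\item If $X$ is now empty, we return the client stored at $w$ if $\val(w)>r$, and otherwise report that none exists.
\item If $X$ is not empty, we \emph{expand} $w$. That is, we call $\Test(w',X\cup W_w,r)$ for all children $w'$ of $w$, and return the first client found, if any.
\end{enumerate}
Steps~1 and~2 are correct by Property~2 of Lemma~\ref{lem:tree}. Step~3 is correct because $w$ is up to date. Step~4 is correct because $D_w(q)=\min\{f(W_w,q),D_{w'}(q)\}$ for $q\in Q_{w'}$. We never expand a leaf, since there $\lo$ and $\hi$ agree.

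To decide whether $\val(v)>r$, we expand $v$ with $X=\emptyset$. An expanded node passes one set of at most $h\beta$ sites to all of its children. A child $w$ is expanded only if one of these sites has $\lo(p,w)\leq r<\hi(p,w)$. By Property~3, at most $h\beta\kappa$ children are expanded. As $h$ is constant, we expand $O((\beta\kappa)^t)$ nodes in total, and the test takes $O(b\beta(\beta\kappa)^t\log N)$ time.

\subparagraph{Finding the value.}
We use a simple form of parametric search~\cite{Meg83}. We maintain values $r^-<\val(v)\leq r^+$, starting from $r^-=-\infty$ and $r^+=+\infty$, and proceed in $t$ rounds. Before round $i$, the calls that the test makes at distance $i$ below $v$ have the same arguments $(w,X)$ for all $r\in(r^-,r^+)$. This is true for $i=1$.

In round $i$, we collect $\val(w)$, $\lo(p,w)$ and $\hi(p,w)$ over all these calls $(w,X)$ and all $p\in X$. There are $O(b\beta(\beta\kappa)^t)$ such numbers. We sort those in $(r^-,r^+)$ and binary search among them with $O(\log N)$ tests. This shrinks $(r^-,r^+)$ until it contains none of them. Each of these calls then acts identically for all $r\in(r^-,r^+)$, which gives the invariant for the next round.

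After round $t$, the whole test acts identically for all $r\in(r^-,r^+)$. It returns a client when $r$ is slightly larger than $r^-$. Hence it returns the same client $q$ for the entire interval, and so $D_v(q)\geq r^+$. It follows that $\val(v)=r^+$ and that $q$ attains this value.
\end{proof}

\subsection{Dynamically maintaining the branch tree}

It remains to choose the sets $W_v$. We first describe a \emph{filter}, which works at a single node. It sends some sites to the branches and leaves a much smaller set to be dealt with.

\begin{lemma}\label{lem:filter}
Let $v$ be an internal node, let $s\geq1$ and $\rho\geq2$ be integers, and let $B=2s\rho\leq N^{O(1)}$. For an initially empty, fully dynamic set $S$ of sites, we can maintain subsets $W$ and $S^+$ of $S$, and a subset $S_w\subseteq S$ for every child $w$ of $v$, such that after each update:
\begin{enumerate}
\item $|W|<B$ and $|S^+|\leq|S|/\rho$, and
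\item $f(S,q)=f(W\cup S^+\cup S_w,q)$ for every child $w$ and every $q\in Q_w$.
\end{enumerate}
Any $u$ updates to $S$ take $O(uBb\log N)$ time. They cause at most $2u$ updates to $S^+$, and $O(u(B\kappa+b/s))$ updates to all sets $S_w$ together.
\end{lemma}
\begin{proof}
We partition $S$ into the \emph{pool} $W$ and a collection of \emph{batches}. A batch starts with exactly $B$ sites and never gains a site. To \emph{send} a site to a child $w$ is to insert it into $S_w$. To \emph{promote} a site is to insert it into $S^+$. In both cases the site also stays in its batch.

\subparagraph{Site insertions.}
A new site enters the pool. When the pool reaches size $B$, we empty it and turn its sites into a batch $X$, as follows.
\begin{enumerate}
\item For every pair $p,p'\in X$ and every child $w$ at which $f(p,\cdot)-f(p',\cdot)$ is undecided, we send $p$ and $p'$ to $w$.
\item For every child $w$, let $O_w$ be the list of sites of $X$ that Step~1 did not send to $w$. We sort $O_w$ by increasing $f(\cdot,q_w)$, for an arbitrary client $q_w\in Q_w$. By Observation~\ref{obs:undecided}, this order is valid for all clients in $Q_w$.
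\item Every child $w$ \emph{chooses} the first site of $O_w$, if there is one, as its \emph{witness} in $X$.
\end{enumerate}
Whenever a child $w$ chooses a site $p\in X$, we apply the following rule. If $p$ is not promoted, we send $p$ to $w$. If $p$ has now been chosen by $\lceil b/s\rceil$ children, we promote it. Hence the witness of $w$ always lies in $S_w$ or in $S^+$.

\subparagraph{Site deletions.}
We remove the site $p$ from $W$, from $S^+$ and from all sets $S_w$. If $p$ was in a batch $X$, then we also remove it from $X$ and from the lists of $X$. Every child whose witness in $X$ was $p$ chooses the new first site of its list, if there is one.

When a batch has only $B/2$ sites left, we \emph{dissolve} it. We remove its sites from $S^+$ and from all sets $S_w$, and then put them into the pool one at a time, as if they were new.

\subparagraph{Correctness.}
Let $q\in Q_w$ and let $p$ be a lowest site of $S$ at $q$. If $p$ is in the pool, or was sent to $w$ in Step~1, then $p\in W\cup S_w$. Otherwise, $p$ lies in the list $O_w$ of its batch. The witness of $w$ in that batch is then at least as low at $q$, and it lies in $S_w\cup S^+$. This proves Property~2.

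A child changes its witness in a batch only when that witness is deleted. So every promoted site of a batch is currently the witness of at least $b/s$ children. There are at most $b$ children, so a batch contains at most $s$ promoted sites. The batches are disjoint and each has more than $B/2$ sites. Thus $|S^+|\leq s\cdot 2|S|/B=|S|/\rho$, which proves Property~1.

\subparagraph{Update time.}
A dissolved batch returns $B/2$ sites to the pool, after $B/2$ of its sites were deleted. So at most $u$ sites enter the pool during $u$ updates, and we create at most $u/B$ batches.

Consider the lifetime of one batch. Each of its sites enters and leaves $S^+$ at most once, which gives at most $2B$ updates to $S^+$. By Observation~\ref{obs:undecided}, Step~1 sends at most $\binom{B}{2}\cdot2\kappa\cdot2\leq2\kappa B^2$ sites. The rule for witnesses sends each site to at most $\lceil b/s\rceil$ children. Every insertion into a set $S_w$ is undone at most once. So the batch causes $O(B(B\kappa+b/s))$ updates to the sets $S_w$. Creating the batch takes $O(B^2b\log N)$ time, and each of its sites costs a further $O(b\log N)$ time when it leaves. Multiplying these bounds by $u/B$ proves the lemma.
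\end{proof}

We now chain constantly many filters at every node.

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
We choose
\[
\rho=\lceil N^{\delta/h}\rceil,\qquad s=\lceil\sqrt{b/\kappa}\,\rceil,\qquad B=2s\rho,\qquad k=\lceil h/\delta\rceil+1,\qquad \lambda=\rho\sqrt{b\kappa}.
\]
Then $k$ is a constant, $\rho^k>N$, and $B\kappa+b/s=O(\lambda)$.

\subparagraph{The data structure.}
Every node $v$ has a dynamic set $P_v$ of sites, where $P_{\mathrm{root}}=P$. A leaf $v$ with client $q$ keeps $P_v$ in a balanced tree ordered by $f(\cdot,q)$, and $W_v$ consists of the first site in this order, if any.

An internal node $v$ runs $k$ filters. The input of the first filter is $P_v$, and the input of every other filter is the set $S^+$ of the previous one. We always forward the net changes to a set, with deletions before insertions, so no input ever exceeds $N$ sites. The set $S^+$ of the last filter has size at most $N/\rho^k<1$ and is therefore empty. We let $W_v$ be the union of the $k$ pools. For each child $w$, we let $P_w$ be the union of the $k$ sets $S_w$, which we maintain with a counter per site.

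Applying Property~2 of Lemma~\ref{lem:filter} $k$ times gives $f(P_v,q)=f(W_v\cup P_w,q)$ for all $q\in Q_w$. By induction from the leaves, $D_v(q)=f(P_v,q)$ for all $v$ and all $q\in Q_v$. So we have a branch tree that represents $P$. Its width is $\beta=kB$, and $\beta\kappa=O(\lambda)$.

\subparagraph{Updates.}
We process a site update from the root downwards. We then refresh, bottom-up, every node $v$ whose set $P_v$ received an update. These nodes include all nodes whose set $W_v$ changed, and all their ancestors. To delete a client, we mark its leaf and refresh the path from that leaf to the root.

\subparagraph{Update time.}
Suppose that $P_v$ receives $u_v$ updates in total. Then each filter at $v$ receives at most $2^ku_v$ updates, and the children of $v$ together receive $O(u_v\lambda)$ updates. Hence $u$ updates to $P$ cause $O(u\lambda^i)$ updates at depth $i$. Each of these costs $O(Bb\log N)$ amortised time in the filters. It also costs at most one refresh, which takes $O(b\beta\lambda^{h-i}\log^2N)$ time by Lemma~\ref{lem:refresh}. Summing over all depths, a site update takes $O(b\beta\lambda^h\log^2N)$ amortised time. The same bound holds for a client deletion.

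Finally, $b\beta=O(\rho b^2)=N^{O(\delta)}$ and
\[
\lambda^h=\rho^h\,(b^h)^{1-1/(2d)+\delta/2}=O\big(N^{1-1/(2d)+O(\delta)}\big),
\]
where the constants in the exponents are absolute. Choosing $\delta$ small enough in terms of $\eps$ completes the proof.
\end{proof}

\appendix

\section{Achieving $O(N^{1/2+\eps})$ update time in the plane}\label{app:plane}

The exponent in Lemma~\ref{lem:fixed} comes from a trade-off. Larger batches send fewer witnesses, but they have more bisectors and they increase the width. In the plane, the layers of Lemma~\ref{lem:layers} avoid this trade-off. We store the pieces of their Voronoi diagrams at canonical nodes of the tree, much as Overmars and Yap~\cite{OY91} store boxes.

\begin{lemma}\label{lem:fixedplane}
For $d=2$, Lemma~\ref{lem:fixed} holds with $O(N^{1/2+\eps})$ amortised update time and $\tilde O(N)$ space.
\end{lemma}
\begin{proof}
We maintain the layers of Lemma~\ref{lem:layers} for $P$.

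\subparagraph{Trapezoids.}
When a layer $T$ is created, we compute its Voronoi diagram. This is the nearest-site diagram if $\sigma=+1$ and the farthest-site diagram if $\sigma=-1$. Its vertical decomposition has $O(|T|)$ open, possibly unbounded trapezoids, and it can be computed in $O(|T|\log N)$ time~\cite{BCKO08}. We label each trapezoid with the site of $T$ that is lowest on it.

To deal with boundaries, we say that a point $q$ \emph{belongs} to a trapezoid if $q+(t,t^2)$ lies in it for all sufficiently small $t>0$. Every point belongs to exactly one trapezoid of each layer. Whether $q$ belongs to a given trapezoid depends only on the signs at $q$ of its at most four defining affine functions.

\subparagraph{The data structure.}
We find the \emph{canonical nodes} of a trapezoid $\tau$ by a descent that starts by visiting all children of the root. If a defining function of $\tau$ is undecided at a visited node $w$, we visit all children of $w$. Otherwise, by Observation~\ref{obs:undecided}, either all clients in $Q_w$ belong to $\tau$ or none do. We test one client, and in the first case we declare $w$ canonical. The descent stops at the leaves at the latest. So every client that belongs to $\tau$ has a canonical node of $\tau$ on its path. The descent visits at most $b(8\kappa)^{i-1}$ nodes at depth $i$.

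A trapezoid is \emph{current} if its layer exists and its label is still in $P$. We let $W_w$ consist of the labels of all current trapezoids for which $w$ is canonical. Since $Q_w\neq\emptyset$, each layer contributes at most one site to $W_w$. The width is thus $\beta=O(\log N)$.

\subparagraph{Correctness.}
All sets $W_w$ are subsets of $P$, so $D_{\mathrm{root}}(q)\geq f(P,q)$ for every client $q$. For the converse, assume that $P\neq\emptyset$ and let $q_t=q+(t,t^2)$. For all sufficiently small $t>0$, the point $q_t$ lies on no bisector, and the order of all sites by $f(\cdot,q_t)$ does not depend on $t$. By Lemma~\ref{lem:layers}, the lowest site $p$ of $P$ at $q_t$ is also the lowest site of some layer at $q_t$. So $q$ belongs to a current trapezoid with label $p$, and $p\in W_w$ for a node $w$ on the path of $q$. Letting $t$ tend to zero shows that $f(p,q)=f(P,q)$. Hence the branch tree represents $P$.

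\subparagraph{Updates.}
After an update to $P$, we run the descent for every trapezoid that starts or ceases to be current, and we add or remove its label at its canonical nodes. Each site has a list of the trapezoids that it labels, so we can find these trapezoids directly. We then refresh all visited nodes and the root, bottom-up. We delete clients as in Lemma~\ref{lem:fixed}.

\subparagraph{Update time.}
Every trapezoid causes at most two descents. By Lemma~\ref{lem:refresh}, the descent and the resulting refreshes take time
\[
O\Big(\sum_{i=0}^{h} b(8\kappa)^{i}\cdot b\beta(\beta\kappa)^{h-i}\log^2N\Big)=\tilde O(b^2\kappa^h)=O\big(N^{1/2+O(\delta)}\big).
\]
This also bounds the time for a client deletion. By Lemma~\ref{lem:layers}, an update creates $O(\log^4N)$ trapezoids in the amortised sense. Choosing $\delta$ small enough gives the stated bound.

\subparagraph{Space usage.}
The layers and their trapezoids take $\tilde O(N)$ space. The tree has $O(|Q|)$ nodes, and each node stores $O(\log N)$ sites and $O(\log N)$ cells.
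\end{proof}

\section{Removing the assumption of fixed clients}\label{app:clients}

We now allow arbitrary updates to $Q$. Let $\alpha=1/2$ if $d=2$, and let $\alpha=1-1/(2d)$ otherwise. In both cases $\alpha\geq1-1/d$.

We use the logarithmic method~\cite{BS80} in the following form. A dynamic set is partitioned into \emph{groups} of distinct ranks. To insert a point, we find the smallest unused rank $i\geq0$. We then replace all groups of rank less than $i$ by one group of rank $i$, which holds their remaining points and the new point. A deletion only marks the point in its group. There are $O(\log N)$ groups at any time, and every point joins $O(\log N)$ groups in total.

We first need to find lowest sites. This is possible with~\cite{AM95}, but it also follows directly from Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:oracle}
We can maintain a fully dynamic set $P$ in $\tilde O(N)$ space such that we can find a lowest site of $P$ at any query point. Updates and queries take $O(N^{1-1/d+\eps})$ amortised time.
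\end{lemma}
\begin{proof}
We exchange the roles of sites and clients. We split $P$ into groups and store each group in a branch tree, with the sign $-\sigma$ and with all sets $W_v$ empty. A deletion refreshes one path. For a query point $q$, we temporarily set $W_{\mathrm{root}}=\{q\}$ in every tree and refresh the root. This returns a point $p$ of the group that maximises $-f(p,q)$, and we report the best of these points. By Lemma~\ref{lem:refresh} with $\beta=1$, a refresh takes $O(b\kappa^h\log^2N)=O(N^{1-1/d+O(\delta)})$ time. Building the trees takes $O(\log^2N)$ amortised time per insertion.
\end{proof}

The next lemma shows that a group of clients needs to see only few sites, however large $P$ is. Its method is a form of lazy constraint generation.

\begin{lemma}\label{lem:lazy}
Suppose that $P$ is stored in the structure of Lemma~\ref{lem:oracle}. Let $G$ be a group that is created with $m$ clients and exists during $u$ updates. We can maintain $\Phi(P,G)$ and a client attaining it in $O((m+u)N^{\alpha+\eps})$ total time.
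\end{lemma}
\begin{proof}
The group has an initially empty set $A\subseteq P$ of \emph{active} sites. We maintain $\Phi(A,G)$ using Lemma~\ref{lem:fixedplane} if $d=2$, and Lemma~\ref{lem:fixed} otherwise. A site leaves $A$ only when it is deleted from $P$. After creating $G$, and after every update, we run the following loop. We skip it if $P$ is empty or $G$ has no alive client, since the answer is then trivial.
\begin{enumerate}
\item Let $q$ be the stored client that attains $\Phi(A,G)$. We find a lowest site $p$ of $P$ at $q$.
\item If $f(p,q)=\Phi(A,G)$, we stop.
\item Otherwise, $f(p,q)<f(A,q)$. We insert $p$ into $A$, say that $q$ \emph{activates} $p$, and repeat.
\end{enumerate}

\subparagraph{Correctness.}
Since $A\subseteq P$, we have $\Phi(P,G)\leq\Phi(A,G)$. When the loop stops, $\Phi(A,G)=f(P,q)\leq\Phi(P,G)$. So the two values are equal and $q$ attains them.

\subparagraph{Update time.}
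Every site is activated at most once. At most $u$ sites are inserted or deleted during the lifetime of $G$. We call a site \emph{stable} if it is present during this entire lifetime, and we claim that each client activates at most one stable site.

Suppose that $q$ activates a stable site $p$ and later another stable site $p'$. At the later time $p$ is still active, so $f(p',q)<f(p,q)$. However, $p'$ was already present when $p$ was found to be a lowest site at $q$. This is a contradiction.

So there are at most $m+u$ activations. In total we perform $O(m+u)$ updates to the branch tree and $O(m+u)$ queries for a lowest site. Each takes $O(N^{\alpha+\eps})$ amortised time.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}]
As observed in Section~\ref{sec:prelims}, it suffices to maintain $\Phi(P,Q)$ and a client attaining it. We divide the updates into epochs. An epoch that starts with $n_0$ points lasts for $\lfloor n_0/2\rfloor+1$ updates and uses $N=2n_0+2$. At its start, we discard all structures and insert the $n_0$ points one by one. So an epoch consists of $O(N)$ operations, it involves at most $N$ elements, and $N=\Theta(n+1)$ throughout its updates.

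We store $P$ in the structure of Lemma~\ref{lem:oracle}. We split $Q$ into groups and apply Lemma~\ref{lem:lazy} to each of them. After every update, we take the maximum over the $O(\log N)$ groups and store the result, so a query takes constant time.

\subparagraph{Update time.}
The initial sizes of all groups in an epoch sum to $O(N\log N)$. Their lifetimes also sum to $O(N\log N)$, since only $O(\log N)$ groups exist at any time. By Lemma~\ref{lem:lazy}, the epoch takes $O(N^{1+\alpha+\eps}\log N)$ time. We divide this by its $\Omega(N)$ updates and rescale $\eps$, which gives $O(n^{\alpha+\eps})$ amortised update time.

\subparagraph{Space usage.}
The space is at most the time spent in one epoch, which is $O(n^{1+\alpha+\eps})$. In the plane, each of the $O(\log N)$ groups uses $\tilde O(N)$ space by Lemma~\ref{lem:fixedplane}, and so does the structure of Lemma~\ref{lem:oracle}.
\end{proof}

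\section{Lower bounds}\label{app:lower}

We first state the two hypotheses. Both concern algorithms that may err with probability at most $1/3$, and in both problems each answer is due before the next query arrives. We write $[m]=\{1,\ldots,m\}$.

\subparagraph{The hypotheses.}
In the \emph{OMv problem}, we are given a Boolean $m\times m$ matrix $M$ and then $m$ Boolean vectors $x$, and we must output each Boolean product $Mx$. The OMv conjecture~\cite{HKNS15} states that this cannot be done in $O(m^{3-\eps})$ total time for any $\eps>0$.

In the \emph{OuMv$_k$ problem}, for a constant $k\geq2$, we are given $M\subseteq[m]^k$. A query consists of sets $U_1,\ldots,U_k\subseteq[m]$ and asks whether $U_1\times\cdots\times U_k$ intersects $M$. We use the OuMv$_k$ hypothesis~\cite{JX22} in the following form: for all $\gamma\geq1$ and $\eps>0$, one cannot answer $m^\gamma$ queries in $O(m^{\gamma+k-\eps})$ total time.

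\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both reductions we control the directed distance $H$ from $Q$ to $P$. Whenever we insert or delete a site, we do the same with a client at the same position. These clients do not affect $H$, and they make the directed distance from $P$ to $Q$ zero. So $H$ equals the Hausdorff distance.

\subparagraph{The planar construction.}
Let $\theta=1/(4m^2)$ and $\eta=\theta^2/(12m)$, and let $e_j=(\sin j\theta,\cos j\theta)$ for $j\in[m]$. For every entry $M_{\ell j}=1$, we insert the client $q_{\ell j}=(1+\ell\eta)e_j$. Given a vector $x$, we keep one site $a_j$ for each column $j$:
\[
a_j=2e_j \quad\text{if } x_j=1, \qquad\qquad a_j=(2-(m+1)\eta)e_j \quad\text{if } x_j=0.
\]
To compute $(Mx)_i$, we insert the site $p_i=(0,2i\eta)$, read $H$, and delete $p_i$ again. We claim that $H\geq1-i\eta$ if $(Mx)_i=1$, and that $H\leq1-(i+3/4)\eta$ otherwise.

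\subparagraph{Distances.}
We use that $\varphi^2/4\leq1-\cos\varphi\leq\varphi^2/2$ for $|\varphi|\leq1$. Consider a client $q_{\ell j}$ and write $R=1+\ell\eta$. Its distance to the site of its own column is
\begin{equation}\label{eq:own}
\|q_{\ell j}-a_j\|=\begin{cases}1-\ell\eta&\text{if }x_j=1,\\ 1-(m+1+\ell)\eta&\text{if }x_j=0.\end{cases}
\end{equation}
For $j'\neq j$, let $R'=\|a_{j'}\|$. Then $R'-R\geq1-3m\eta$ and $RR'\geq1$, so
\begin{equation}\label{eq:other}
\|q_{\ell j}-a_{j'}\|^2=(R'-R)^2+2RR'\big(1-\cos((j-j')\theta)\big)\geq1-6m\eta+\theta^2/2=1.
\end{equation}
Finally, let $t=2i\eta$. We have $\|q_{\ell j}-p_i\|^2=(R-t)^2+E$, where $E=2Rt(1-\cos j\theta)$ satisfies $0\leq E\leq4m^3\theta^2\eta\leq\eta/4$. Since $R-t\geq1/2$, the square root of $(R-t)^2+E$ is at most $R-t+E$. Hence
\begin{equation}\label{eq:probe}
1+(\ell-2i)\eta\;\leq\;\|q_{\ell j}-p_i\|\;\leq\;1+(\ell-2i+1/4)\eta.
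\end{equation}

\subparagraph{Correctness.}
If $(Mx)_i=1$, then there is a column $j$ with $x_j=1$ for which $q_{ij}$ exists. By \eqref{eq:own}, \eqref{eq:other} and \eqref{eq:probe}, this client has distance at least $1-i\eta$ from every site.

If $(Mx)_i=0$, then every client $q_{\ell j}$ has $x_j=0$ or $\ell\neq i$. If $x_j=0$ or $\ell>i$, then its distance to $a_j$ is at most $1-(i+1)\eta$ by \eqref{eq:own}. If $\ell<i$, then its distance to $p_i$ is at most $1-(i+3/4)\eta$ by \eqref{eq:probe}. This proves the claim.

Moving every point by at most $\eta/16$ changes $H$ by at most $\eta/8$, so the two cases remain distinguishable. Since $1/\eta$ is polynomial in $m$, we can round and scale all points to $O(\log m)$-bit integers.

\subparagraph{Running time.}
There are $n=O(m^2)$ points. We need $O(m^2)$ updates for the matrix and $O(m)$ operations for each of the $m$ vectors. With $O(n^{1/2-\eps})$ amortised time per operation, we would solve OMv in $O(m^{3-2\eps})$ time. This proves the first statement.

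\subparagraph{Higher dimensions.}
We use a product construction in the style of~\cite{JX22}. Now let $e_j=(\sin(j/m),\cos(j/m))$, and view $\R^{2k}$ as $k$ blocks of two coordinates. For every $(i_1,\ldots,i_k)\in M$ we insert the client $(e_{i_1},\ldots,e_{i_k})$. The origin is a permanent site. For a query, we insert for every $a\in[k]$ and every $j\in[m]\setminus U_a$ the site that equals $e_j$ in block $a$ and is zero elsewhere. We then read $H$ and delete these sites.

The squared distance from a client to the origin is $k$. Its squared distance to the site for $(a,j)$ is $k-1+\|e_{i_a}-e_j\|^2$. This equals $k-1$ if $i_a=j$, and it is at least $k-1+1/(2m^2)$ otherwise. So $H^2\geq k-1+1/(2m^2)$ if $M$ intersects $U_1\times\cdots\times U_k$, and $H^2\leq k-1$ otherwise. We round the coordinates as before.

There are $n=O(m^k)$ points, and $m^{k-1}$ queries need $O(m^k)$ operations in total. With $O(n^{1-1/k-\eps})$ amortised time per operation, this takes $O(m^{(k-1)+k-k\eps})$ time. This contradicts the hypothesis for $\gamma=k-1$.
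\end{proof}

\end{document}
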